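\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\dotminus}{\mathbin{\dot{-}}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}

\title[Hyperarithmetic theories without forcing]{Hyperarithmetic theories of operator algebras without forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Goldbring and Hart that first-order arithmetic computes the theories of the hyperfinite II$_1$ factor, of various group operator algebras, of $C(2^\omega)$, of $C(\mathbb P)$ for $\mathbb P$ the pseudoarc, and of the Cuntz algebra $\mathcal O_2$. In each case we write down a formula for the norm of a $*$-polynomial in the generators. The argument uses no model-theoretic forcing, no proof system for continuous logic, no semidefinite programming, and no embedding hypothesis. We also shorten the proof of their theorem on the number of theories of existentially closed models.
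\end{abstract}

\maketitle

\section{Introduction}

How hard is it to evaluate a sentence in a familiar operator algebra? There need not be an algorithm, as the hyperfinite II$_1$ factor shows \cite{GH2}. A natural standard of comparison is then the theory of $(\N;+,\cdot)$, whose Turing degree is the hyperarithmetic degree $\mathbf 0^{(\omega)}$. This note gives an elementary proof of the following bounds of Goldbring and Hart \cite{GH}.

\begin{thm}\label{main}
We have $\Th(M)\leq_T\mathbf 0^{(\omega)}$ when $M$ is any of the following:
\begin{enumerate}
\item the hyperfinite II$_1$ factor $\mathcal R$;
\item $L(\Gamma)$, where $\Gamma$ is finitely generated and has solvable word problem;
\item $C^*(\Gamma)$, where $\Gamma$ is finitely presented;
\item $C^*_\lambda(\Gamma)$, where $\Gamma$ is as in (2);
\item $C(2^\omega)$;
\item $C(\mathbb P)$, the algebra of continuous functions on the pseudoarc;
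\item the Cuntz algebra $\mathcal O_2$.
\end{enumerate}
If the word problem in (2) and (4) is only solvable from a degree $\mathbf d$, the bound is $\mathbf d^{(\omega)}$.
\end{thm}

The original proof has two parts. Items (1)--(4) come from the theorem of Camrud, Goldbring, and McNicholl \cite{CGM} on computably presented structures, together with norm approximations of Fritz, Netzer, and Thom \cite{FNT}; for $C^*(\Gamma)$ these rest on a Positivstellensatz and semidefinite programming. Items (5)--(7) come from arithmetizing finite forcing and then identifying the forcing companions, using \cite{Gold}.

In \cite{GH}, item (7) assumes a positive answer to the Kirchberg embedding problem, to which a negative answer has since been announced \cite{KEP}. Later work of Fox \cite[Section 3]{Fox} already removes this hypothesis: he approximates universal \cstar-norms from above by applying the completeness theorem of continuous logic to the axioms for \cstar-algebras. The shortest route that we know in the literature thus uses \cite{CGM} and the completeness theorem for (3), (5), and (7), and still uses forcing for (6).

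Here there is one method for the whole list. It suffices that the norm, and the trace if there is one, of a $*$-polynomial in the generators be definable in arithmetic. This is the induction on formulae from \cite{CGM}, which takes a few lines when quantifiers are not counted. Three norm formulae then finish the proof. For (1), (2), and (4), we use the definition of the operator norm. For (3), (5), and (7), we generate the unit ball by two closure rules. For (6), we take a supremum over $[0,1]$, using a classical construction of the pseudoarc that we verify in full. Apart from textbook facts and the standard descriptions of the seven algebras, nothing is quoted in the proof.

Goldbring and Hart also show that a single existentially closed (e.c.) II$_1$ factor or \cstar-algebra with nonhyperarithmetic theory would yield continuum many theories of such algebras. We reprove this in Section 5, in its general form. The saving there is smaller: we keep their strategy and their two outside ingredients, but avoid Henkin theories. We do not reprove their general bound for finite forcing companions, which Theorem \ref{main} no longer needs.

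We take the basics of continuous logic for granted; see \cite{munster}. Section 2 fixes conventions, and Sections 3 and 4 prove Theorem \ref{main}.

\section{Preliminaries}

\subsection{Definability in arithmetic}

Finite objects, such as rationals, polynomials, and formulae, are identified with their codes in $\N$. For $X\subseteq\N$, a relation is \textbf{$X$-arithmetic} if it is definable in $\N_X:=(\N;+,\cdot,X)$. We omit $X$ when it is empty.

\begin{fact}[{see \cite[Chapter 14]{Rogers}}]\label{post}
A relation that is computably enumerable in an $X$-arithmetic set is $X$-arithmetic. If $X$ has degree $\mathbf d$, then the theory of $\N_X$ has degree $\mathbf d^{(\omega)}$.
\end{fact}

A real-valued function $f$ is \textbf{$X$-arithmetic} if the relation $f(e)<r$, for $r\in\Q$, is $X$-arithmetic. By a definition of $f$ we mean a formula defining this relation. Such functions are plainly closed under computable substitutions, square roots, and increasing rational affine maps.

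\begin{lemma}\label{closure}
Suppose that $f$, $g$, $h$, and the nonempty set $Q$ are $X$-arithmetic, with $h(e,\cdot)$ bounded on $Q$ for each $e$. Then $f\dotminus g:=\max(f-g,0)$, $\inf_{q\in Q}h(\cdot,q)$, and $\sup_{q\in Q}h(\cdot,q)$ are $X$-arithmetic, and their definitions can be computed from the given ones.
\end{lemma}

\begin{proof}
With $s$ ranging over $\Q$, we have
\begin{align*}
f(e)\dotminus g(e)<r&\iff r>0\wedge\exists s\,\bigl(f(e)<r+s\wedge\neg(g(e)<s)\bigr),\\
\inf\nolimits_{q\in Q}h(e,q)<r&\iff(\exists q\in Q)\ h(e,q)<r,\\
\sup\nolimits_{q\in Q}h(e,q)<r&\iff(\exists s<r)(\forall q\in Q)\ h(e,q)<s.\qedhere
\end{align*}
\end{proof}

\subsection{Theories}

Let $L$ be a computable continuous language. As in \cite{GH}, our formulae are the restricted ones: they take values in $[0,1]$ and are built from atomic formulae using $0$, $1$, halving, $\dotminus$, $\sup$, and $\inf$. We write $\Th(M)$ for the set of sentences that vanish in $M$. This set also computes each value $\sigma^M$ to any precision, since for dyadic $r\in[0,1]$ we have $\sigma^M\leq r$ exactly when $\sigma\dotminus r\in\Th(M)$.

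\begin{prop}[cf.\ \cite{CGM}]\label{translate}
Let $(b_q)_{q\in Q}$ be dense in an $L$-structure $M$. Suppose that $Q$ and the function $(\theta,q_1,\ldots,q_n)\mapsto\theta^M(b_{q_1},\ldots,b_{q_n})$, for $\theta$ atomic, are $X$-arithmetic. Then there is a computable map $\sigma\mapsto\sigma^\dagger$, depending only on the two defining formulae, such that
\[
\sigma\in\Th(M)\iff\N_X\models\sigma^\dagger.
\]
\end{prop}

\begin{proof}
Formulae are continuous, so their quantifiers may be restricted to the points $b_q$. By recursion on a formula $\varphi$, Lemma \ref{closure} therefore computes a definition of $(q_1,\ldots,q_n)\mapsto\varphi^M(b_{q_1},\ldots,b_{q_n})$. Let $\sigma^\dagger$ say that $\sigma^M<r$ for all rational $r>0$.
\end{proof}

\section{Algebras with arithmetic presentations}

\subsection{Presentations}

Let $M$ be a unital \cstar-algebra or a tracial von Neumann algebra. Its quantifiers range over the operator norm unit ball, and its terms are $*$-polynomials over $\Q(i)$. Up to a rational affine normalization, an atomic formula is the norm of a term or, in the tracial case, the $2$-norm of a term or the real or imaginary part of its trace.\footnote{If the language has a sort for the ball of each integer radius $k$, use $\|p(a)\|<k$ for that sort in the proof of Corollary \ref{bound}.} Let $F$ be the free unital $*$-algebra over $\Q(i)$ on variables $x_0,x_1,\ldots$, finite or infinite in number according to context.

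\begin{defn}
A \textbf{presentation} of $M$ is a sequence $a=(a_n)$ of contractions that generates $M$ as a unital \cstar-algebra or as a von Neumann algebra. It is \textbf{$X$-arithmetic} if the function $p\mapsto\|p(a)\|$ on $F$ is $X$-arithmetic and, in the tracial case, so are the real and imaginary parts of $p\mapsto\tau(p(a))$.
\end{defn}

\begin{cor}\label{bound}
If $M$ has an $X$-arithmetic presentation and $X$ has degree $\mathbf d$, then $\Th(M)\leq_T\mathbf d^{(\omega)}$.
\end{cor}

\begin{proof}
Put $Q:=\{p\in F:\|p(a)\|<1\}$ and $b_p:=p(a)$. These points are norm dense in the unit ball of $C^*(1,a)$. In the tracial case they are then $2$-norm dense in the unit ball of $M$, by Kaplansky's density theorem. Substituting polynomials into a term computably produces a polynomial, and $\|p(a)\|_2^2=\tau((p^*p)(a))$. Hence the atomic values are $X$-arithmetic, and Proposition \ref{translate} and Fact \ref{post} apply.
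\end{proof}

\subsection{The left regular representation}

\begin{thm}\label{regular}
Let $(g_n)$ generate a group $\Gamma$, and suppose that $X$ solves the word problem in these generators. Then $a:=(\lambda(g_n))$ is an $X$-arithmetic presentation of both $C^*_\lambda(\Gamma)$ and $L(\Gamma)$.
\end{thm}

\begin{proof}
The number $\tau(p(a))\in\Q(i)$ is the sum of the coefficients of those monomials of $p$ that represent the identity of $\Gamma$, so $X$ computes it. Since $\Q(i)\Gamma$ is dense in $\ell^2(\Gamma)$, we have, as in \cite[Lemma 3.1]{FNT},
\[
\|p(a)\|=\sup\{\|(pq)(a)\|_2 : q\in F,\ \|q(a)\|_2<1\}.
\]
This is $X$-arithmetic by Lemma \ref{closure}.
\end{proof}

With Corollary \ref{bound}, this proves items (2) and (4) and the last sentence of Theorem \ref{main}. It also proves item (1). Indeed, $\mathcal R\cong L(S_\infty)$ for the group $S_\infty$ of finitely supported permutations of $\N$ \cite{MvN}, and a word in the transpositions $(n\ \,n+1)$ can be tested by multiplying it out.

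\subsection{Universal \texorpdfstring{\cstar}{C*}-algebras}

Fix $E\subseteq F$. A \textbf{solution} of $E$ is a sequence $a$ of contractions in a unital \cstar-algebra, possibly zero, such that $q(a)=0$ for all $q\in E$. Let $\|p\|_E$ be the supremum of $\|p(a)\|$ over all solutions. The universal \cstar-algebra $C^*\langle E\rangle$ is the separated completion of $(F,\|\cdot\|_E)$.

Let $B$ be the least subset of $F$ that contains $1$, the variables, and all integer multiples of elements of $E$, and that obeys two rules:
\begin{itemize}
\item[(a)] if $p,q\in B$, then $p^*$, $pq$, and $\alpha p+\beta q$ are in $B$, for all $\alpha,\beta\in\Q(i)$ with $|\alpha|+|\beta|\leq1$;
\item[(b)] if $p^*p\in B$, then $p\in B$.
\end{itemize}
Rule (a) is the one used to generate rational points in \cite{GH}. Adding (b) is enough to recover the norm.\footnote{This is a term model construction, in keeping with Fox's remark that universal \cstar-algebras are initial models of Horn theories \cite{Fox}. Describing a \cstar-seminorm by rules for its balls is also familiar from constructive mathematics \cite{BM}.}

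\begin{lemma}\label{gauge}
For every $p\in F$, we have $\|p\|_E=\inf\{r\in\Q^{>0}:p/r\in B\}$.
\end{lemma}

\begin{proof}
Call the right side $\nu(p)$. The set $\{p:\|p\|_E\leq1\}$ contains the initial elements of $B$ and obeys both rules. It therefore contains $B$, so $\|p\|_E\leq\nu(p)$.

By (a), $B$ is absolutely convex over $\Q(i)$, is closed under products and adjoints, and contains every monomial. Thus $\nu$ is a finite, submultiplicative, $*$-invariant seminorm. If $\nu(p^*p)<r^2$ with $r\in\Q^{>0}$, then $(p/r)^*(p/r)\in B$, and (b) gives $\nu(p)\leq r$. Hence $\nu(p)^2\leq\nu(p^*p)$. The separated completion of $(F,\nu)$, with scalars extended to $\mathbb C$ by continuity, is therefore a \cstar-algebra. The variables form a solution of $E$ in it, because $\nu(x_n)\leq1$ and $\nu$ vanishes on $E$. So $\nu(p)\leq\|p\|_E$.
\end{proof}

\begin{thm}\label{universal}
If $E$ is $X$-arithmetic, then the variables form an $X$-arithmetic presentation of $C^*\langle E\rangle$.
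\end{thm}

\begin{proof}
Applying the rules repeatedly enumerates $B$ from $E$, so $B$ is $X$-arithmetic. By Lemma \ref{gauge}, $\|p\|_E<r$ if and only if $p/s\in B$ for some rational $s$ with $0<s<r$.
\end{proof}

\begin{example}
Each of the following algebras is $C^*\langle E\rangle$ for a computable $E$, which we write as a list of equations.
\begin{itemize}
\item For $C^*(\Gamma)$ with $\Gamma$ finitely presented, take $x_n^*x_n=x_nx_n^*=1$ for each generator and $w=1$ for each relator $w$, reading $x_n^{-1}$ as $x_n^*$.
\item For $C(2^\omega)$, take $x_n=x_n^*=x_n^2$ and $x_mx_n=x_nx_m$ for all $m,n\in\N$.
\item For $\mathcal O_2$, take $x_0^*x_0=x_1^*x_1=x_0x_0^*+x_1x_1^*=1$ in two variables.
\end{itemize}
Corollary \ref{bound} now gives items (3), (5), and (7) of Theorem \ref{main}.
\end{example}

\section{The pseudoarc}

An inverse limit of a sequence of continuous surjections of $[0,1]$ is called an \textbf{arc-like continuum}. A continuum is \textbf{hereditarily indecomposable} if, whenever two of its subcontinua meet, one contains the other. The \textbf{pseudoarc} $\mathbb P$ is the hereditarily indecomposable arc-like continuum, which is unique up to homeomorphism \cite{Bing}. We therefore need only one explicit example.

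The construction below is classical. The three-piece recursion appears in Lewis and Minc \cite{LM}, and the passage from crooked maps to hereditary indecomposability goes back to Bing \cite{Bing} and Brown \cite{Brown}; see \cite[Section 2]{BK} for a survey.

\subsection{Crooked maps}

Define $h_k:[0,1]\to[0,k]$ by $h_1(t)=t$, $h_2(t)=2t$, and, for $k\geq3$,
\[
h_k(t)=\begin{cases}
h_{k-1}(3t)&\text{if }0\leq t\leq\frac13,\\
k-1-h_{k-2}(3t-1)&\text{if }\frac13\leq t\leq\frac23,\\
1+h_{k-1}(3t-2)&\text{if }\frac23\leq t\leq1.
\end{cases}
\]
By induction, $h_k(0)=0$, $h_k(1)=k$, and $h_k$ is $3^k$-Lipschitz. For rational $t$, the value $h_k(t)$ is rational and computable from $k$ and $t$.

\begin{lemma}\label{crooked}
If $0\leq a\leq b\leq1$, then there are $c,d$ with $a\leq c\leq d\leq b$ such that $|h_k(c)-h_k(b)|\leq1$ and $|h_k(d)-h_k(a)|\leq1$.
\end{lemma}

\begin{proof}
We use induction on $k$ and write $h=h_k$. If $k\leq2$, take $c=d=(a+b)/2$. If $h(a)=h(b)$, take $c=d=a$. Otherwise, replace $b$ by the first point of $[a,b]$ with value $h(b)$, and then $a$ by the last point of the new interval with value $h(a)$. By the intermediate value theorem, the values of $h$ on $(a,b)$ now lie strictly between $h(a)$ and $h(b)$.

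If $[a,b]$ lies in one of the three pieces, the induction hypothesis applies. If not, then $(a,b)$ contains $\frac13$ or $\frac23$. The maximum of $h$ on $[0,\frac23]$ is $h(\frac13)=k-1$, so $\frac13\in(a,b)$ implies $h(b)>k-1$ and $b>\frac23$. The minimum of $h$ on $[\frac13,1]$ is $h(\frac23)=1$, so $\frac23\in(a,b)$ implies $h(a)<1$ and $a<\frac13$. Each case thus implies the other, and we may take $c=\frac13$ and $d=\frac23$.
\end{proof}

\subsection{A presentation of \texorpdfstring{$C(\mathbb P)$}{C(P)}}

Recursively set $s_0=0$, $k_n=4^{s_n}$, and $s_{n+1}=s_n+k_n$. Let $f_n:=h_{k_n}/k_n$, a surjection of $[0,1]$. For $m\leq n$, the map $f_{m,n}:=f_m\circ\cdots\circ f_{n-1}$ (the identity if $m=n$) is $3^{s_n}$-Lipschitz. Put
\[
P:=\{t\in[0,1]^{\N}:t_n=f_n(t_{n+1})\text{ for all }n\}.
\]
The coordinate maps $\pi_n:P\to[0,1]$ are onto, and $\pi_m=f_{m,n}\circ\pi_n$.

\begin{lemma}
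$P$ is hereditarily indecomposable, and so is the pseudoarc.
\end{lemma}

\begin{proof}
Suppose that $K$ and $K'$ are subcontinua with $x\in K\setminus K'$, $y\in K'\setminus K$, and $z\in K\cap K'$. Since $K$ and $K'$ are closed and each coordinate determines the earlier ones, there is $m$ with $x_m\notin\pi_m(K')$ and $y_m\notin\pi_m(K)$. Choose $n\geq m$ so large that $\epsilon:=(3/4)^{s_n}$ is less than both $\operatorname{dist}(x_m,\pi_m(K'))$ and $\operatorname{dist}(y_m,\pi_m(K))$.

By symmetry, assume that $x_{n+1}\leq y_{n+1}$. Lemma \ref{crooked} and the Lipschitz bound give $x_{n+1}\leq c\leq d\leq y_{n+1}$ with
\[
|f_{m,n+1}(c)-y_m|\leq\epsilon\quad\text{and}\quad|f_{m,n+1}(d)-x_m|\leq\epsilon.
\]
The first inequality shows that $c\notin\pi_{n+1}(K)$. This set is an interval containing $x_{n+1}$ and $z_{n+1}$, so $z_{n+1}<c$. In the same way, the second inequality gives $d<z_{n+1}$. This contradicts $c\leq d$.
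\end{proof}

\begin{thm}
The sequence $(\pi_n)$ is an arithmetic presentation of $C(P)\cong C(\mathbb P)$.
\end{thm}

\begin{proof}
The $\pi_n$ separate points, so they generate $C(P)$ by the Stone--Weierstrass theorem. As $\pi_n$ is onto,
\[
\|p(\pi_0,\ldots,\pi_n)\|=\sup_{t\in\Q\cap[0,1]}\bigl|p(f_{0,n}(t),\ldots,f_{n,n}(t))\bigr|.
\]
The number inside the absolute value lies in $\Q(i)$ and is computable from $p$ and $t$. Now apply Lemma \ref{closure}.
\end{proof}

Corollary \ref{bound} gives item (6), and the proof of Theorem \ref{main} is complete.

\section{Theories of existentially closed models}

Let $T$ be a set of $L$-sentences. The models of $T_\forall$ are the substructures of models of $T$. Such a structure $M$ is \textbf{e.c.}\ if existential sentences with parameters in $M$ keep their values in every model of $T_\forall$ containing $M$. Equivalently:
\begin{itemize}
\item[$(*)$] every universal sentence with parameters that vanishes in $M$ also vanishes in every model of $T$ containing $M$.
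\end{itemize}
To see this, enlarge a given extension to a model of $T$, exchange $\inf$ and $\sup$ using $\varphi\mapsto1\dotminus\varphi$, and detect any increase in value by subtracting a dyadic constant. By continuity, it suffices to check $(*)$ for parameters from a dense set.

\begin{thm}[{\cite[Theorem 5.2]{GH}}]\label{ec}
Let $T$ be arithmetic. Then either every e.c.\ model of $T_\forall$ has hyperarithmetic theory, or these models have continuum many theories.
\end{thm}

The statements in the introduction are the cases where $T$ axiomatizes \cstar-algebras or II$_1$ factors. We follow the plan of \cite{GH}, which adapts an argument of Simpson, and we use the same two facts. Add constants $C=\{c_0,c_1,\ldots\}$ to $L$, and write $Y\models\sigma$ if $\sigma$ vanishes in all models of $Y$.

\begin{fact}[Completeness \cite{BYP}]\label{complete}
For a set $Y\cup\{\sigma\}$ of $L(C)$-sentences, $Y\models\sigma$ if and only if each $\sigma\dotminus2^{-n}$ has a formal proof from $Y$. In particular, ``$Y\models\sigma$'' and ``$Y$ is satisfiable'' (that is, $Y\not\models1$) are arithmetic conditions on $Y$ and $\sigma$.
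\end{fact}

A family of subsets of $\N$ is $\Sigma^1_1$ if it is defined by existential set quantifiers followed by an arithmetic condition.

\begin{fact}[{Harrison; see \cite[4F.1]{Mosch}}]\label{harrison}
A $\Sigma^1_1$ family of subsets of $\N$ with a nonhyperarithmetic member has cardinality $2^{\aleph_0}$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{ec}]
By Fact \ref{harrison}, it suffices to show that the theories of e.c.\ models form a $\Sigma^1_1$ family. We may restrict to separable models, because an elementary substructure $M_0$ of an e.c.\ model $M$ is e.c. Indeed, if $M_0\subseteq N\models T$, then $M$ embeds over $M_0$ into an ultrapower of $M_0$, hence into one of $N$, and $(*)$ for $M$ gives $(*)$ for $M_0$.

Call a set $D$ of quantifier-free $L(C)$-sentences a \textbf{diagram} if it is satisfiable and contains $\theta\dotminus s$ or $s\dotminus\theta$ for every such sentence $\theta$ and every dyadic $s\in[0,1]$. All models of $D$ then agree on the value of each $\theta$, and this value is less than $r$ exactly when $D\models\theta\dotminus s$ for some such $s<r$. The constants therefore generate the same $L$-structure $M_D$ in every model of $D$. The closed terms are dense in $M_D$, the models of $D$ are its extensions, and every separable $L$-structure is isomorphic to some $M_D$. Proposition \ref{translate}, with $Q$ the set of closed terms, gives a single computable map $\sigma\mapsto\sigma^\dagger$ such that
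\[
\Th(M_D)=\{\sigma:\N_D\models\sigma^\dagger\}\quad\text{for every diagram }D.
\]

By $(*)$, $M_D$ is an e.c.\ model of $T_\forall$ if and only if:
\begin{itemize}
\item[(i)] $T\cup D$ is satisfiable; and
\item[(ii)] for each quantifier-free $L(C)$-formula $\varphi(\bar x)$, if $D\models\varphi(\bar t)$ for all tuples $\bar t$ of closed terms, then $T\cup D\models\sup_{\bar x}\varphi$.
\end{itemize}
Thus $Y$ is the theory of an e.c.\ model exactly when there are $D,Z\subseteq\N$ such that $D$ is a diagram satisfying (i) and (ii), $Z$ is the theory of $\N_D$, and $Y=\{\sigma:\sigma^\dagger\in Z\}$. The condition on $D$ is arithmetic by Fact \ref{complete}. So is the condition on $Z$, which says that $Z$ obeys Tarski's truth clauses with quantifiers ranging over numerals. This is the required $\Sigma^1_1$ definition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} B. Banaschewski and C. J. Mulvey, \emph{A globalisation of the Gelfand duality theorem}, Ann. Pure Appl. Logic \textbf{137} (2006), 62--103.

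\bibitem{BK} A. Barto\v{s} and W. Kubi\'s, \emph{Hereditarily indecomposable continua as generic mathematical structures}, arXiv:2208.06886.

\bibitem{BYP} I. Ben Yaacov and A. P. Pedersen, \emph{A proof of completeness for continuous first-order logic}, J. Symb. Log. \textbf{75} (2010), 168--190.

\bibitem{Bing} R. H. Bing, \emph{Concerning hereditarily indecomposable continua}, Pacific J. Math. \textbf{1} (1951), 43--51.

\bibitem{Brown} M. Brown, \emph{On the inverse limit of Euclidean $N$-spheres}, Trans. Amer. Math. Soc. \textbf{96} (1960), 129--134.

\bibitem{CGM} C. Camrud, I. Goldbring, and T. H. McNicholl, \emph{On the complexity of the theory of a computably presented metric structure}, Arch. Math. Logic \textbf{62} (2023); arXiv:2106.05372.

\bibitem{munster} I. Farah, B. Hart, M. Lupini, L. Robert, A. Tikuisis, A. Vignati, and W. Winter, \emph{Model theory of \cstar-algebras}, Mem. Amer. Math. Soc. \textbf{271} (2021); arXiv:1602.08072.

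\bibitem{Fox} A. Fox, \emph{Computable presentations of \cstar-algebras}, J. Symb. Log. \textbf{89} (2024), 1313--1338.

\bibitem{FNT} T. Fritz, T. Netzer, and A. Thom, \emph{Can you compute the operator norm?}, Proc. Amer. Math. Soc. \textbf{142} (2014), 4265--4276.

\bibitem{Gold} I. Goldbring, \emph{Enforceable operator algebras}, J. Inst. Math. Jussieu \textbf{20} (2021), 31--63.

\bibitem{GH} I. Goldbring and B. Hart, \emph{Operator algebras with hyperarithmetic theory}, arXiv:2004.02299.

\bibitem{GH2} I. Goldbring and B. Hart, \emph{The universal theory of the hyperfinite II$_1$ factor is not computable}, Bull. Symb. Log. \textbf{30} (2024).

\bibitem{LM} W. Lewis and P. Minc, \emph{Drawing the pseudo-arc}, Houston J. Math. \textbf{36} (2010), 905--934.

\bibitem{Mosch} Y. N. Moschovakis, \emph{Descriptive set theory}, 2nd ed., American Mathematical Society, 2009.

\bibitem{MvN} F. J. Murray and J. von Neumann, \emph{On rings of operators. IV}, Ann. of Math. \textbf{44} (1943), 716--808.

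\bibitem{KEP} OpenAI, \emph{An explicit obstruction to nuclear norm-ultrapower embeddings}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Rogers} H. Rogers, Jr., \emph{Theory of recursive functions and effective computability}, McGraw-Hill, 1967.

\end{thebibliography}

\end{document}
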